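\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}

\title{Covariance functions of geodesic distance require convexity in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the standard isotropic covariance models remain valid on a domain in $\R^n$, $n\geq3$, if distance is measured along shortest paths inside the domain. On a Lipschitz domain, the exponential model is positive definite for some range parameter if and only if the domain is convex. On a domain with $C^2$ boundary, the same criterion holds for the Mat\'ern model of any smoothness and for the existence of a fractional Brownian field of any Hurst index. The obstruction is nonparametric. On a nonconvex $C^2$ domain, every continuous positive definite function of geodesic distance is constant if $n\geq4$, and every H\"older continuous one is constant if $n=3$. A single reflex edge excludes all nonconstant continuous covariance functions, already for $n=3$. These conclusions fail in the plane. We also treat Riemannian manifolds with boundary and the space of phylogenetic trees.
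\end{abstract}

\section{Introduction}

Spatial data are often collected in regions whose boundary acts as a barrier. Two sites in an estuary may be close on the map and far apart through the water, and it is then natural to let their correlation depend on the length of the shortest path joining them within the region \citep{little,rathbun}. Similar considerations arise for solid regions such as the brain \citep{trejo}. The difficulty is that a valid covariance function of Euclidean distance need not stay positive definite when it is evaluated at this geodesic distance \citep{curriero,verhoef}. This has led to a range of substitutes, including corrected covariance matrices \citep{davis}, barrier and heat kernel models \citep{bakka,niu}, and constructions based on visibility graphs \citep{gilbert}. They leave open the underlying question: on which domains is a covariance function of geodesic distance valid?

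The isotropic covariance functions of Euclidean spaces and spheres were characterized by \citet{sch38b,sch42}, and \citet{anderes} study those of networks. For nonconvex domains, the closest general results known to us are positive ones. The theorem of \citet{ccn} implies that every simple polygon embeds isometrically in $L_1$, so that the exponential model is valid on it at every range. \citet[Proposition 2.3]{gilbert} prove validity of the same model, in any dimension, on simply connected unions of convex sets that touch at single points. General negative results have concerned other spaces. \citet{flh} show that Gaussian kernels are valid at all bandwidths only on flat spaces, and \citet{fh} raise the problem of individual bandwidths. \citet{hkm} and \citet{venet} find obstructions in closed geodesics and Riemannian products, and \citet{li} studies Mat\'ern models on positive definite matrices. The existence of fractional Brownian fields \citep{istas} is a question of the same type, which \citet{aurzada} list as open for general manifolds of higher dimension.

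In this paper we answer the question for the standard models in dimension $n\geq3$: the domain has to be convex. For the exponential model we prove this for all Lipschitz domains. For domains with $C^2$ boundary it holds for every nonconstant H\"older continuous model, and if $n\geq4$ for every nonconstant continuous one. No monotonicity or parametric form is assumed. Since the obstruction lies in an arbitrarily small neighborhood of one boundary point, neither a short range nor compact support removes it.

The proofs rest on one family of test configurations. On each side of a concave boundary point we place a stack of parallel plates of width of order $\ell$, with spacing of order $\ell^2$, so that only the two lowest plates are hidden from each other. The plates carry the weights of a finite difference. Suppose that the correlation behaves like $1-t^\alpha$ near zero. Each stack lies in a convex part of the domain, and its variance is of order at most $\ell^{2\alpha+n-1}$. The detour around the boundary contributes a term of order $\ell^{\alpha+2}$ to the covariance of the two stacks. The Cauchy--Schwarz inequality then forces $\alpha\leq3-n$. Two earlier ideas enter. The extension theorem of \citet{rudin} supplies a spectral measure for an arbitrary model. The smoothing of an isotropic covariance by averaging over additional dimensions goes back to \citet{sch38b}, and \citet[Lemma 1]{li} uses it as an obstruction on products with a line.

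Section~\ref{s:setting} sets out the definitions and the conditions on the boundary, Section~\ref{s:main} states the results, and Section~\ref{s:conclusion} records the cases that remain open. The proofs are collected in the Appendix.

\textbf{Notation.} Points of $\R^n$ are written $x=(\bar x,x_n)$ with $\bar x\in\R^{n-1}$, and $e_1,\ldots,e_n$ are the coordinate vectors. The letters $c,C$ denote positive constants that may change between occurrences, and $f\asymp g$ means $cg\leq f\leq Cg$.

\section{Setting and covariance models}\label{s:setting}

A \emph{domain} is a nonempty, open and connected set $\Omega\subseteq\R^n$. Its \emph{geodesic distance} $d(x,y)$ is the infimum of the lengths of the paths in $\Omega$ from $x$ to $y$. Let $\Psi(\Omega)$ be the class of continuous functions $\psi:[0,\infty)\to\R$ with $\psi(0)=1$ such that $\psi(d)$ is positive definite, that is,
\begin{equation}\label{e:pd}
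\sum_{i,j}a_ia_j\,\psi\big(d(x_i,x_j)\big)\geq0
\end{equation}
for all finite families $x_i\in\Omega$, $a_i\in\R$. We call $\psi$ \emph{trivial} if $\psi(d(x,y))=1$ for all $x,y\in\Omega$.

A continuous function $\gamma$ with $\gamma(0)=0$ is a \emph{variogram} on $\Omega$ if $\sum_{i,j}a_ia_j\gamma(d(x_i,x_j))\leq0$ whenever $\sum_ia_i=0$. The distance has \emph{negative type} if $\gamma(t)=t$ is a variogram. A fractional Brownian field of index $H\in(0,1]$ is a centered Gaussian field with $\E(Z(x)-Z(y))^2=d(x,y)^{2H}$. It exists exactly when $t^{2H}$ is a variogram. We use the same terms for other metric spaces.

\begin{example}\label{ex:models}
The exponential model is $\psi(t)=\exp(-\lambda t)$, and the Mat\'ern model is $\psi(t)=2^{1-\nu}\Gamma(\nu)^{-1}(\lambda t)^\nu K_\nu(\lambda t)$, with $\lambda,\nu>0$. Both satisfy $1-\psi(t)=O(t^\alpha)$ as $t\to0$ for some $\alpha>0$. So do the powered exponential, Cauchy, spherical and Wendland models.
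\end{example}

\begin{remark}\label{r:variogram}
If $\gamma$ is a variogram, then $\exp(-\gamma)\in\Psi(\Omega)$ \citep{sch38a}, so restrictions on $\Psi(\Omega)$ carry over to variograms. A nugget does not enlarge the class either. Indeed, suppose that $\psi(d(x,y))+\sigma^2\mathbf 1\{x=y\}$ is positive definite. Replace each $x_i$ by $k$ distinct points within distance $1/k$ of it, each with weight $a_i/k$. Letting $k\to\infty$ gives \eqref{e:pd}.
\end{remark}

\subsection{Assumptions}

We say that $u$ is a \emph{chart} at a boundary point if, after a rigid motion taking that point to the origin, $\Omega$ coincides with $\{x_n>u(\bar x)\}$ near the origin. The domain is Lipschitz, or $C^k$, if it has a Lipschitz, or $C^k$, chart at every boundary point. We consider three forms of nonconvexity.

\begin{assumption}[Concave point]\label{a:concave}
At some boundary point there is a chart with
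\[
|u(\bar x)+q(\bar x)|\leq\omega(|\bar x|)\,|\bar x|^2 ,
\]
where $q$ is a quadratic form that takes a positive value, and $\omega$ is nondecreasing with $\omega(0+)=0$.
\end{assumption}

\begin{assumption}[Reflex edge]\label{a:edge}
At some boundary point there is a chart $u(\bar x)=-\kappa|x_1|$ with $\kappa>0$.
\end{assumption}

\begin{assumption}\label{a:lip}
The domain is Lipschitz and is not convex.
\end{assumption}

Assumptions~\ref{a:concave} and \ref{a:edge} concern a single point and leave the rest of the boundary unrestricted. The form $q$ may be indefinite, so saddle points are included.

\begin{example}\label{ex:domains}
Every nonconvex $C^2$ domain satisfies Assumption~\ref{a:concave}. By Lemma~\ref{l:tietze}, one of its charts has a Hessian with a negative eigenvalue at some point, and we may take the chart over the tangent plane at that point. For a $C^3$ domain, $\omega(t)=O(t)$. A polyhedron satisfies Assumption~\ref{a:edge} if one of its interior dihedral angles lies strictly between $\pi$ and $2\pi$.
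\end{example}

\section{Nonexistence theory}\label{s:main}

\begin{theorem}\label{t:concave}
Suppose Assumption~\ref{a:concave} holds.
\begin{enumerate}[label=(\roman*)]
\item If $n\geq4$, then every $\psi\in\Psi(\Omega)$ is trivial.
\item If $n=3$, then every $\psi\in\Psi(\Omega)$ with $1-\psi(t)=O(t^\alpha)$ as $t\to0$, for some $\alpha>0$, is trivial.
\item If $n=3$ and $\omega(t)/t$ is integrable near zero, then for every nontrivial $\psi\in\Psi(\Omega)$ there are $c,p>0$ such that $1-\psi(t)\geq c\,(\log(1/t))^{-p}$ for all small $t>0$.
\end{enumerate}
\end{theorem}

Thus, in dimension three, a nontrivial model would have to be rougher than all those in Example~\ref{ex:models}. An edge removes this possibility too.

\begin{theorem}\label{t:edge}
Suppose $n\geq3$ and Assumption~\ref{a:edge} holds. Then every $\psi\in\Psi(\Omega)$ is trivial.
\end{theorem}

The next result requires neither curvature nor edges. It excludes every model that is at least as smooth at the origin as the exponential.

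\begin{theorem}\label{t:lip}
Suppose $n\geq3$ and Assumption~\ref{a:lip} holds. Then every nontrivial $\psi\in\Psi(\Omega)$ satisfies $(1-\psi(t))/t\to\infty$ as $t\to0$.
\end{theorem}

\begin{corollary}\label{c:convex}
For a Lipschitz domain in $\R^n$, $n\geq3$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Omega$ is convex;
\item $(\Omega,d)$ embeds isometrically in an $L_1$ space;
\item $d$ has negative type;
\item $\exp(-\lambda d)$ is positive definite for at least one $\lambda>0$.
\end{enumerate}
For a $C^2$ domain they are also equivalent to each of the following:
\begin{enumerate}[label=(\alph*),start=5]
\item the Mat\'ern model belongs to $\Psi(\Omega)$ for at least one pair $\lambda,\nu>0$;
\item a fractional Brownian field exists for at least one $H\in(0,1]$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{r:plane}
The condition $n\geq3$ cannot be dropped. Simple polygons have negative type by \citet{ccn}. Exhausting a simply connected planar domain by simple polygons, we see that it has negative type as well. The exponential model is therefore valid on every such domain, convex or not.
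\end{remark}

\subsection{Manifolds with boundary and tree space}

Let $M$ be a smooth connected Riemannian manifold with smooth boundary, equipped with its geodesic distance. In normal coordinates at a boundary point, with inner normal $e_n$, $M$ has the form $\{x_n\geq u(\bar x)\}$. The boundary is \emph{convex} if, for every boundary point, the Hessian of $u$ at $0$ is positive semidefinite.

\begin{theorem}\label{t:riem}
Suppose that $M$ has dimension $n\geq2$ and that its boundary is not convex. If $M$ carries a fractional Brownian field of index $H\in(0,1]$, then $n=2$ and $H\leq1/2$.
\end{theorem}

By Remark~\ref{r:plane}, the case $n=2$, $H=1/2$ does occur. Finally, Theorem~\ref{t:edge} applies to any metric space that contains an isometric copy of a neighborhood of a reflex edge. Let $\mathcal T_k$ denote the space of unrooted phylogenetic trees with $k$ labeled leaves, with the geodesic distance of \citet{bhv}.

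\begin{corollary}\label{c:trees}
For $k\geq6$, every continuous positive definite function of the distance on $\mathcal T_k$ is constant.
\end{corollary}

\section{Conclusion}\label{s:conclusion}

From dimension three on, the usual covariance families define a random field in terms of geodesic distance on a smooth domain only when that distance is Euclidean. Modifications such as those cited in the Introduction are therefore necessary on every nonconvex smooth solid, whatever the parameter values.

Three cases are not settled here. We do not know whether the logarithmically rough models allowed by Theorem~\ref{t:concave}(iii) exist on some smooth nonconvex domain in $\R^3$. On a general Lipschitz domain we do not exclude models rougher than the exponential. Domains that satisfy none of Assumptions~\ref{a:concave}--\ref{a:lip} are not treated.

\appendix

\section{Miscellaneous statements}

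\begin{lemma}\label{l:tietze}
Suppose that a continuous chart is given at each boundary point of a nonconvex domain. Then one of these charts is convex in no neighborhood of $0$.
\end{lemma}

\begin{proof}
Otherwise each point of $\overline\Omega$ has a neighborhood whose intersection with $\overline\Omega$ is convex. A closed connected set with this property is convex, by the Tietze--Nakajima theorem \citep[see][]{valentine}. The charts show that $\Omega$ is the interior of $\overline\Omega$, so $\Omega$ would be convex.
\end{proof}

\begin{lemma}\label{l:path}
Let $x,y\in\Omega$ and $m(t)=(1-t)x+ty$. Then
\[
d(x,y)^2=|x-y|^2+\inf_g\int_0^1|g'-m'|^2\,dt,
\]
where $g$ ranges over the absolutely continuous paths $[0,1]\to\Omega$ from $x$ to $y$. Every such path satisfies $4\sup_t|g(t)-m(t)|^2\leq\int_0^1|g'-m'|^2\,dt$.
\end{lemma}

\begin{proof}
The squared length of $g$ is at most $\int|g'|^2$, with equality at constant speed, and $\int|g'|^2=|x-y|^2+\int|g'-m'|^2$. Since $g-m$ vanishes at $0$ and $1$, we have $2|g(t)-m(t)|\leq\int|g'-m'|$, and the Cauchy--Schwarz inequality gives the last claim.
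\end{proof}

\section{Preliminary lemmas}

In this section $n\geq3$ and $\psi\in\Psi(\Omega)$. Fix $r_0>0$ such that $\Omega$ contains a ball of radius $r_0$. Any finite set of diameter less than $r_0$ can be translated into this ball, where $d$ is Euclidean. Hence $x\mapsto\psi(|x|)$ is a positive definite function on $\{|x|<r_0\}$.

The theorem of \citet{rudin} states that a continuous radial positive definite function on a ball about the origin extends to a continuous radial positive definite function on $\R^n$. By Bochner's theorem, there is thus a probability measure $F$ on $[0,\infty)$ with
\begin{equation}\label{e:spectral}
\psi(t)=\int\Lambda_n(\rho t)\,F(d\rho),\quad 0\leq t<r_0,\qquad
\Lambda_n(s)=\int_{\mathbb S^{n-1}}\exp(is\theta_1)\,\sigma(d\theta),
\end{equation}
where $\sigma$ is the uniform distribution on the sphere. For $t>0$, define
\begin{gather*}
G(t)=\int\min\{(\rho t)^2,1\}\,F(d\rho),\qquad
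S(t)=\int\min\{(\rho t)^2,(\rho t)^{-2}\}\,F(d\rho),\\
V(t)=\int\min\{(\rho t)^2,(\rho t)^{-(n-3)/2}\}\,F(d\rho).
\end{gather*}
The function $G$ is continuous and nondecreasing, with $G(0+)=0$ and $S,V\leq G$. Each of the three functions changes by a bounded factor when $t$ is multiplied by a number in a fixed compact subset of $(0,\infty)$. We use this without further comment.

\begin{lemma}\label{l:spectral}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item On $(0,r_0)$, $\psi$ is continuously differentiable, $1-\psi(t)\asymp G(t)$, and $|t\psi'(t)|\leq CV(t)$.
\item $\int_0^LS(t)\,dt/t\leq G(L)$. If $n\geq4$, then also $\int_0^LV(t)\,dt/t\leq CG(L)$.
\item If $\psi$ is nontrivial, then $G(t)>0$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda_n(s)=\Gamma(n/2)(2/s)^{n/2-1}J_{n/2-1}(s)$. The standard bounds and recurrence for Bessel functions give $|\Lambda_n(s)|\leq C\min\{1,s^{-(n-1)/2}\}$ and $\Lambda_n'(s)=-s\Lambda_{n+2}(s)/n$. Also $\Lambda_n(s)<1$ for $s>0$, and $1-\Lambda_n(s)\sim s^2/(2n)$ as $s\to0$. Hence
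\[
1-\Lambda_n(s)\asymp\min\{s^2,1\},\qquad |s\Lambda_n'(s)|\leq C\min\{s^2,s^{-(n-3)/2}\}.
\]
The last expression is bounded, so we may differentiate under the integral in \eqref{e:spectral}. This proves (i).

Part (ii) follows from Fubini's theorem and the bound $\int_0^x\min\{s^2,s^{-\beta}\}\,ds/s\leq(1/2+1/\beta)\min\{x^2,1\}$, valid for $\beta>0$.

If $G(t)=0$ for some $t>0$, then $F$ is concentrated at $0$ and $\psi=1$ on $[0,r_0)$. By \eqref{e:pd}, there is a map $\Phi$ from $\Omega$ to a Hilbert space with $\|\Phi(x)-\Phi(y)\|^2=2-2\psi(d(x,y))$. This map is locally constant, hence constant, and $\psi$ is trivial.
\end{proof}

We now define the test configurations. Let $Q\subset\R^n$ be a closed $(n-1)$-dimensional rectangular box with volume $|Q|$ and unit normal $e$. Let $Q'$ be a disjoint translate of $Q$ in the same hyperplane, and let $h>0$. Put $Q_j=Q+jhe$ and $Q_j'=Q'+jhe$ for $0\leq j\leq n$. We call $(Q,Q',he)$ \emph{admissible} if the union of these boxes has diameter less than $r_0$, and every segment joining two points of the union lies in $\Omega$, except possibly the segments from $Q$ to $Q'$. Writing $\mu_j,\mu_j'$ for the uniform distributions on $Q_j,Q_j'$, set
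\begin{equation}\label{e:stacks}
\mu=\sum_{j=0}^n(-1)^j\binom nj\mu_j,\qquad \mu'=\sum_{j=0}^n(-1)^j\binom nj\mu_j'.
\end{equation}

\begin{lemma}\label{l:key}
Let $(Q,Q',he)$ be admissible, and let $X,Y$ be independent and uniform on $Q,Q'$. Then, with $C$ depending only on $n$,
\[
\Big|\E\big[\psi(|X-Y|)-\psi(d(X,Y))\big]\Big|\leq C\,\frac{h^{n-1}}{|Q|}\,S(h).
\]
\end{lemma}

\begin{proof}
On the finite signed measures carried by the boxes, let $\langle\cdot,\cdot\rangle_0$ and $\langle\cdot,\cdot\rangle_d$ be the bilinear forms with kernels $\psi(|x-y|)$ and $\psi(d(x,y))$. The first is positive semidefinite by \eqref{e:spectral}, and the second by \eqref{e:pd} and continuity. By admissibility and translation invariance, $\mu$ and $\mu'$ have the same squared norm $\mathcal E$ in both forms, and the expectation in the lemma equals $\langle\mu,\mu'\rangle_0-\langle\mu,\mu'\rangle_d$. By the Cauchy--Schwarz inequality, its absolute value is at most $2\mathcal E$.

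To bound $\mathcal E$, take coordinates in which $e=e_n$ and $Q=\prod_{i<n}[-w_i,w_i]\times\{0\}$. With $\sinc s=(\sin s)/s$, the Fourier transform of $\mu$ satisfies
\[
|\widehat\mu(\rho\theta)|^2=|1-\exp(ih\rho\theta_n)|^{2n}\prod_{i<n}\sinc^2(w_i\rho\theta_i),\qquad\theta\in\mathbb S^{n-1}.
\]
We claim that, for $\rho>0$,
\begin{equation}\label{e:sphere}
\int\prod_{i<n}\sinc^2(w_i\rho\theta_i)\,\sigma(d\theta)\leq C\prod_{i<n}(w_i\rho)^{-1}.
\end{equation}
The sphere is covered by the caps $\{\pm\theta_k\geq n^{-1/2}\}$, $1\leq k\leq n$. On each cap, $\sigma$ is bounded by a multiple of Lebesgue measure in the coordinates other than $\theta_k$. Integration in $\theta_i$, for $i<n$ and $i\neq k$, contributes at most $\pi/(w_i\rho)$. If $k<n$, the remaining factor is at most $\sqrt n/(w_k\rho)$, and integration in $\theta_n$ contributes at most $2$. This proves \eqref{e:sphere}.

Since $\widehat\mu(0)=0$, \eqref{e:spectral} and \eqref{e:sphere} give
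\[
\mathcal E=\iint|\widehat\mu(\rho\theta)|^2\,\sigma(d\theta)F(d\rho)
\leq C\,\frac{h^{n-1}}{|Q|}\int\min\{(h\rho)^{n+1},(h\rho)^{-(n-1)}\}\,F(d\rho).
\]
The last integral is at most $S(h)$ because $n\geq3$.
\end{proof}

The next two lemmas treat Assumptions~\ref{a:concave} and \ref{a:edge} together, with the following conventions.
\begin{itemize}
\item Under Assumption~\ref{a:concave}, we rotate and dilate so that $q(e_1)=1$. This only rescales the argument of $\psi$. We set $a=1$ and $\eps(\ell)=\omega(2\ell)+\ell$.
\item Under Assumption~\ref{a:edge}, $a\in(0,1]$ is arbitrary and $\eps(\ell)=\ell$.
\end{itemize}
All constants, and the meaning of ``small $\ell$'', are independent of $a$. Put
\[
\eta=a\ell,\qquad\tau=a\ell^2,\qquad K_\pm=\pm e_1+[-\delta,\delta]^{n-1}\subset\R^{n-1},
\]
where $0<\delta\leq1/(4\sqrt n)$ is fixed. For $\xi\in K_-$ and $\xi'\in K_+$, write $\xi(t)=(1-t)\xi+t\xi'$ and $r=|\xi-\xi'|\in[3/2,5/2]$. Under Assumption~\ref{a:concave} we take $\delta$ so small that
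\begin{equation}\label{e:delta}
|q(\xi(t))-(2t-1)^2|\leq1/16,\qquad0\leq t\leq1,
\end{equation}
for all such pairs. Finally, let
\begin{equation}\label{e:boxes}
Q=\ell K_-\times\{-\tau/2\},\qquad Q'=\ell K_+\times\{-\tau/2\}.
\end{equation}

\begin{lemma}\label{l:geometry}
Suppose Assumption~\ref{a:concave} or \ref{a:edge} holds. For small $\ell$, the configuration $(Q,Q',2\tau e_n)$ is admissible. There is a continuous function $b>0$ on $K_-\times K_+$, independent of $\ell$ and $a$, such that, uniformly over $x=(\ell\xi,-\tau/2)\in Q$ and $y=(\ell\xi',-\tau/2)\in Q'$,
\begin{equation}\label{e:detour}
d(x,y)=\ell r+\ell\eta^2\big\{b(\xi,\xi')+O(\eps(\ell))\big\}.
\end{equation}
\end{lemma}

\begin{proof}
We measure heights in units of $\tau$. A segment within one stack has height at least $-1/2$. A segment from $Q_j$ to $Q'_{j'}$ with $j'\geq1$ has height at least $2t-1/2$ above $\ell\xi(t)$, and the case $j\geq1$ is symmetric. For admissibility it suffices to show that the graph of $u$ lies below these heights. For \eqref{e:detour}, we show that
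\begin{equation}\label{e:square}
d(x,y)^2=\ell^2r^2+\tau^2\{A+O(\eps(\ell))\}
\end{equation}
with $A=A(\xi,\xi')$ positive and continuous. Since $\tau=\ell\eta$, taking square roots then gives \eqref{e:detour} with $b=A/(2r)$.

To a path $g$ from $x$ to $y$ we associate the function $f=g_n/\tau+1/2$, which vanishes at $0$ and $1$. In the notation of Lemma~\ref{l:path}, $\int|g'-m'|^2\geq\tau^2\int f'^2$, with equality for the path
\begin{equation}\label{e:lift}
g(t)=\big(\ell\xi(t),\,\tau(f(t)-1/2)\big).
\end{equation}
In both cases below we first prove the upper bound in \eqref{e:square}. Given that bound, Lemma~\ref{l:path} shows that for the lower bound we need only consider paths with $|g-m|\leq C\tau$. These stay in the region described by the chart, and
\begin{equation}\label{e:confined}
|\bar g(t)/\ell-\xi(t)|\leq C\eta,\qquad0\leq t\leq1.
\end{equation}

\emph{Concave point.} For $|\zeta|\leq2$ we have $|u(\ell\zeta)/\tau+q(\zeta)|\leq4\eps(\ell)$. By \eqref{e:delta}, for small $\ell$ the graph above $\ell\xi(t)$ has height at most $1/8-(2t-1)^2$. This equals $-7/8$ at $t=0,1$, and it is at most $2t-1/2-1/8$ for every $t$. Hence the configuration is admissible, and all the segments concerned lie at least $\tau/8$ above the graph.

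For $|s|\leq1/20$, let $A(s)$ be the infimum of $\int_0^1f'^2$ over the absolutely continuous $f$ with $f(0)=f(1)=0$ and
\[
f(t)\geq1/2-q(\xi(t))+s,\qquad0\leq t\leq1.
\]
By \eqref{e:delta}, the right-hand side is less than $1$, and it is negative outside $[1/10,9/10]$. So $\chi(t)=\min\{1,10t,10(1-t)\}$ is feasible, and $A(s)\leq20$. If $f$ is feasible for $s$, then $\max\{f,0\}+(s'-s)\chi$ is feasible for $s'>s$. Therefore
\[
0\leq\sqrt{A(s')}-\sqrt{A(s)}\leq\sqrt{20}\,(s'-s).
\]
It follows that $A(s)=A(0)+O(|s|)$, and that $A=A(0)$ depends continuously on $(\xi,\xi')$. It is positive because feasibility for $s=0$ requires $f(1/2)\geq7/16$.

If $f$ is feasible for $s=5\eps(\ell)$ and $\int f'^2\leq21$, the path \eqref{e:lift} lies in $\Omega$. This gives the upper bound in \eqref{e:square}. Conversely, for a path in $\Omega$ satisfying \eqref{e:confined}, the inequality $g_n>u(\bar g)$ shows that $f$ is feasible for $s=-C\eps(\ell)$. This gives the lower bound.

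\emph{Reflex edge.} The first coordinate of $\xi(t)$ has slope at least $3/2$ and vanishes at a point $t_*\in[3/8,5/8]$. The graph above $\ell\xi(t)$ therefore has height at most $-\kappa|t-t_*|/\eta$. For small $\ell$, this is less than $-1/2$ outside $(1/4,3/4)$. It is never positive, whereas $2t-1/2>0$ for $t>1/4$. Hence the configuration is admissible.

Put $A=\{4t_*(1-t_*)\}^{-1}$. Let $f$ be linear on $[0,t_*]$ and $[t_*,1]$, with $f(t_*)=1/2+\eta$. Then $f(t)-1/2\geq\eta-4|t-t_*|$, so the path \eqref{e:lift} lies in $\Omega$ for small $\ell$, and $\int f'^2=A+O(\eta)$. Conversely, a path in $\Omega$ satisfying \eqref{e:confined} crosses $\{x_1=0\}$ at a time $t_0=t_*+O(\eta)$. There $f(t_0)>1/2$, so $\int f'^2\geq\{4t_0(1-t_0)\}^{-1}=A+O(\eta)$. Since $\eta\leq\eps(\ell)$, \eqref{e:square} follows.
\end{proof}

\begin{lemma}\label{l:scales}
Suppose Assumption~\ref{a:concave} or \ref{a:edge} holds. For all small $L$,
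\begin{equation}\label{e:scales}
G(L)\leq C\int_0^L\eps(\ell)V(\ell)\,\frac{d\ell}{\ell}+CL^{n-3}G(aL^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be independent and uniform on $K_-,K_+$, and write $b=b(\xi,\xi')$ and $t_s(\ell)=\ell r+a^2\ell^3s$. For small $\ell$ and $0\leq s\leq b$, both $t_s(\ell)$ and the distance \eqref{e:detour} lie in $[\ell,3\ell]$. On this interval $|\psi'|\leq CV(\ell)/\ell$, by Lemma~\ref{l:spectral}(i). Define
\[
D(\ell)=\eta^{-2}\,\E\big[\psi(\ell r)-\psi(\ell r+\ell\eta^2b)\big]=-\ell\,\E\int_0^b\psi'(t_s(\ell))\,ds.
\]
We apply Lemma~\ref{l:key} to \eqref{e:boxes}, for which $h^{n-1}/|Q|\leq C\eta^{n-1}$. By \eqref{e:detour} and the mean value theorem,
\begin{equation}\label{e:D}
|D(\ell)|\leq C\eta^{n-3}S(a\ell^2)+C\eps(\ell)V(\ell).
\end{equation}

Since $\psi'$ may change sign, we integrate this bound over the scales. Put
\[
W(\ell)=\E\Big[\frac1r\int_0^b\{1-\psi(t_s(\ell))\}\,ds\Big].
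\]
As $b$ is bounded above and away from zero, Lemma~\ref{l:spectral}(i) gives $W(\ell)\asymp G(\ell)$. In particular $W(0+)=0$. Moreover $t_s'(\ell)=r+3a^2\ell^2s$, and so
\[
\ell W'(\ell)=D(\ell)+O(\ell^2V(\ell)).
\]
Using \eqref{e:D} and $\ell^2\leq\eps(\ell)$, we obtain
\[
W(L)\leq C\int_0^L\eps(\ell)V(\ell)\,\frac{d\ell}\ell+CL^{n-3}\int_0^LS(a\ell^2)\,\frac{d\ell}\ell.
\]
The last integral equals $\frac12\int_0^{aL^2}S(t)\,dt/t$, which is at most $G(aL^2)$ by Lemma~\ref{l:spectral}(ii).
\end{proof}

\section{Proofs for Section \ref{s:main}}

\subsection{Proofs for Euclidean domains}

In the next three proofs $\psi\in\Psi(\Omega)$ is nontrivial, so that $G>0$ by Lemma~\ref{l:spectral}(iii).

\begin{proof}[Proof of Theorem~\ref{t:concave}]
(i) By \eqref{e:scales} and Lemma~\ref{l:spectral}(ii), $G(L)\leq C\{\eps(L)+L\}G(L)$. This is impossible for small $L$.

(ii) Suppose that $G(t)=O(t^\alpha)$, and let $\beta=\alpha/2$. The function $G(t)t^{-\beta}$ is positive and continuous, and it tends to zero as $t\to0$. It therefore attains its maximum over $(0,1/k]$ at some point $L_k$, and $G(\ell)\leq(\ell/L_k)^\beta G(L_k)$ for $\ell\leq L_k$. Insert this and $V\leq G$ into \eqref{e:scales}, and divide by $G(L_k)$. We get
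\[
1\leq C\eps(L_k)/\beta+CL_k^\beta,
\]
which fails for large $k$.

(iii) Here $\int_0^L\eps(\ell)\,d\ell/\ell\to0$ as $L\to0$, so the first term on the right of \eqref{e:scales} is at most $G(L)/2$ for small $L$. Thus there are $L_0\in(0,1)$ and $p>0$ with $G(L^2)\geq2^{-p}G(L)$ for $L\leq L_0$. Given $t\leq L_0$, choose $j\geq0$ with $L_0^{2^{j+1}}<t\leq L_0^{2^j}$. Then
\[
G(t)\geq2^{-p(j+1)}G(L_0),\qquad 2^j\leq\frac{\log(1/t)}{\log(1/L_0)}.
\]
The claim follows from $1-\psi\asymp G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
Now $\eps(\ell)=\ell$, so the first term on the right of \eqref{e:scales} is at most $CLG(L)$. For a fixed small $L$, it follows that $G(L)\leq CG(aL^2)$ for all $a\in(0,1]$. Letting $a\to0$ gives $G(L)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lip}]
By Lemma~\ref{l:tietze}, there is a Lipschitz chart $u$ that is convex in no neighborhood of $0$. All points below are taken in a small ball about the origin, well inside the region described by this chart. Define
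\[
p(x)=u(\bar x)-x_n,\qquad P(x,y)=\max_{0\leq t\leq1}p((1-t)x+ty).
\]
Both functions are Lipschitz. The segment $[x,y]$ lies in $\Omega$ exactly when $P(x,y)<0$, and
\begin{equation}\label{e:shift}
P(x+se_n,y+se_n)=P(x,y)-s.
\end{equation}

\emph{Step 1: a grazing segment.} Since $u$ is not convex, $p$ takes a positive value on some short segment with endpoints on the graph. Raise this segment vertically until the maximum of $p$ on it is zero. Let $\theta$ be its unit direction and $z$ its first point with $p(z)=0$. This point is not an endpoint. For all small $\lambda>0$,
\[
p(z-\lambda\theta/2)<0,\qquad p(z+\lambda\theta/2)\leq0.
\]
Since $\psi<1$ on $(0,r_0)$, we can choose such a $\lambda<r_0/3$ with $\psi'(\lambda)\neq0$. Lower the first of these two points and raise the second by the same small amount. The midpoint is still $z$, so the resulting pair satisfies
\begin{equation}\label{e:open}
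P(x,y)>\max\{p(x),p(y)\},\qquad0<|x-y|<r_0/3,\qquad\psi'(|x-y|)\neq0.
\end{equation}

These conditions are open. By Rademacher's theorem, they hold at a nearby pair at which $P$ is differentiable. By \eqref{e:shift}, a vertical translation of that pair gives a pair $(x_0,y_0)$ at which $P$ is differentiable, \eqref{e:open} holds, and $P=0$. Write $m(t)=(1-t)x_0+ty_0$, and choose $t_*\in(0,1)$ with $p(m(t_*))=0$.

If $(1-t_*)\xi+t_*\zeta=0$, then the segment $[x_0+s\xi,y_0+s\zeta]$ contains $m(t_*)$. So $P\geq0$ at these pairs, for both signs of $s$, and the differential of $P$ vanishes at $(\xi,\zeta)$. Consequently there is a vector $N$ such that, for all small $\xi,\zeta\in\R^n$,
\begin{equation}\label{e:differential}
P(x_0+\xi,y_0+\zeta)=-\langle N,(1-t_*)\xi+t_*\zeta\rangle+o(|\xi|+|\zeta|).
\end{equation}
By \eqref{e:shift}, $N_n=1$. Since $p<0$ near $x_0$ and $y_0$, sliding the segment slightly along itself leaves $P$ unchanged. Hence $N$ is orthogonal to $y_0-x_0$. Set $e=N/|N|$.

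\emph{Step 2: the configuration.} Choose $0<s_0<\min\{t_*,1-t_*\}/2$ with two properties. First, $p(m(t))<0$ on the set $I=[-s_0,s_0]\cup[1-s_0,1+s_0]$. Second, $\psi'$ has no zero in the interval $J=|x_0-y_0|\cdot[1-3s_0,1+3s_0]$. There is $w_0>0$ such that
\[
w=\frac{s'-t_*}{s'-s}\in[w_0,1-w_0]\qquad\text{whenever }|s|\leq s_0,\ |s'-1|\leq s_0.
\]
Let $K$ be a centered unit cube in the $(n-2)$-dimensional subspace orthogonal to $e$ and $y_0-x_0$. Fix $R\geq1$, and for small $\tau>0$ put
\[
Q=\{m(s):|s|\leq s_0\}+R\tau K-\tau e,\qquad Q'=Q+y_0-x_0,\qquad h=2\tau/w_0.
\]
Below, $c$ and $C$ do not depend on $R$, while the $O$ and $o$ terms and the required smallness of $\tau$ may. For small $\tau$, the diameter condition holds and all segments within one stack lie in $\Omega$.

Let $x=m(s)+\xi\in Q_j$ and $y=m(s')+\zeta\in Q'_{j'}$, where $\xi,\zeta=O(\tau)$ are orthogonal to $y_0-x_0$. Let $v$ be the affine function with $v(s)=\xi$ and $v(s')=\zeta$, so that $m+v$ parametrizes the line through $x$ and $y$. The function $p(m+v)$ is at most $-c$ on $I$, and it is $O(\tau)$ at $t_*$. Its maxima over $[s,s']$ and over $[0,1]$ therefore coincide. Since $v(t_*)=w\xi+(1-w)\zeta$, \eqref{e:differential} gives, uniformly in $x$ and $y$,
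\[
P(x,y)=P(x_0+v(0),y_0+v(1))=|N|\big\{\tau-h(wj+(1-w)j')\big\}+o(\tau).
\]
If $(j,j')\neq(0,0)$, the expression in braces is at most $-\tau$. Hence $(Q,Q',he)$ is admissible for small $\tau$.

\emph{Step 3: comparison.} For $x\in Q$ and $y\in Q'$, the same formula gives $P(x,y)\geq\tau/2$. As $p$ is Lipschitz, some point of $[x,y]$ is at distance at least $c\tau$ from $\Omega$. Lemma~\ref{l:path}, and the path that passes through $Q_1$ and $Q_1'$, now give
\[
c\tau^2\leq d(x,y)-|x-y|\leq2h.
\]
For small $\tau$, both $|x-y|$ and $d(x,y)$ lie in $J$, where $\psi'$ has constant sign and $|\psi'|\geq c$. Since $|Q|\geq c(R\tau)^{n-2}$, Lemma~\ref{l:key} yields
\[
c\tau^2\leq CR^{2-n}\tau S(h)\leq CR^{2-n}\tau G(\tau).
\]
Thus $\liminf_{\tau\to0}G(\tau)/\tau\geq cR^{n-2}$. As $R$ is arbitrary, $n\geq3$ and $1-\psi\asymp G$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:convex}]
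On a convex domain $d$ is the Euclidean distance, for which (b), (e) and (f) are classical. The $L_1$ distance has negative type, so (b) implies (c), and (c) implies (d) by Remark~\ref{r:variogram}. Theorem~\ref{t:lip} shows that (d) implies (a). Under (e) or (f), Example~\ref{ex:models} or Remark~\ref{r:variogram} provides a nontrivial $\psi\in\Psi(\Omega)$ with $1-\psi(t)=O(t^\alpha)$ for some $\alpha>0$. For a $C^2$ domain, (a) then follows from Example~\ref{ex:domains} and Theorem~\ref{t:concave}.
\end{proof}

\subsection{Proofs for manifolds and tree space}

\begin{proof}[Proof of Theorem~\ref{t:riem}]
Put $\alpha=2H$. Extend $M$ across its boundary to a Riemannian manifold with distance $d_0$, so that $d\geq d_0$ on $M$. Take normal coordinates at a point where the boundary is not convex. After a rotation and a rescaling of the metric, $u=-q+O(|\bar x|^3)$ with $q(e_1)=1$. We use the boxes \eqref{e:boxes} and the measures \eqref{e:stacks}, with $\tau=\ell^2$ and $he=2\tau e_n$. Their definitions, and the clearance $\tau/8$ found in the proof of Lemma~\ref{l:geometry}, are valid for $n=2$ as well.

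The Christoffel symbols are $O(|x|)$. A minimizing $d_0$-geodesic between two points of the boxes, parametrized by $[0,1]$, therefore has second derivative $O(\ell^3)$. It stays within $O(\ell^3)$ of the corresponding straight segment. In view of the clearance, $d=d_0$ for all pairs of points of the boxes, except for pairs $x\in Q$, $y\in Q'$.

For such a pair, $d_0(x,y)\asymp\ell$ and $d(x,y)\leq d_0(x,y)+C\tau$. By \eqref{e:delta}, the midpoint $z$ of the $d_0$-geodesic satisfies $d_0(z,M)\geq c\tau$. On a fixed small convex ball, the function $d_0(x,\cdot)^2+d_0(y,\cdot)^2$ has Hessian at least twice the metric, and $z$ is a critical point. Hence
\[
d_0(x,w)^2+d_0(y,w)^2\geq\tfrac12d_0(x,y)^2+d_0(w,z)^2
\]
for $w$ in that ball. Taking for $w$ the midpoint of an almost shortest path in $M$, we obtain $d(x,y)^2\geq d_0(x,y)^2+c\tau^2$. Thus
\begin{equation}\label{e:riemlower}
d(x,y)^\alpha-d_0(x,y)^\alpha\geq c\ell^{\alpha+2},\qquad x\in Q,\ y\in Q'.
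\end{equation}

Near the origin, $d_0(x,y)^2=(x-y)^\top B(x,y)(x-y)$ with $B$ smooth and positive definite. So the derivatives of $d_0^\alpha$ of order $k$ are $O(|x-y|^{\alpha-k})$. For $x,y\in Q\cup Q'$, consider the finite difference
\[
\sum_{j,j'=0}^n(-1)^{j+j'}\binom nj\binom n{j'}\,d_0(x+2j\tau e_n,\,y+2j'\tau e_n)^\alpha.
\]
If $|\bar x-\bar y|\leq\tau$, each term is $O(\tau^\alpha)$. Otherwise the derivative bound with $k=2n$ shows that the sum is $O(\tau^{2n}|\bar x-\bar y|^{\alpha-2n})$. Since $\alpha<n+1$, the integral of these bounds over $\bar y\in\R^{n-1}$ is $O(\tau^{\alpha+n-1})$. Dividing by $|Q|\asymp\ell^{n-1}$, we find that $\bar\mu=\mu+\mu'$ satisfies
\[
\Big|\iint d_0^\alpha\,d\bar\mu\,d\bar\mu\Big|\leq C\ell^{2\alpha+n-1}.
\]

The measure $\bar\mu$ has total mass zero, and $t^\alpha$ is a variogram. Together with \eqref{e:riemlower}, this gives
\[
0\geq\iint d^\alpha\,d\bar\mu\,d\bar\mu\geq c\ell^{\alpha+2}-C\ell^{2\alpha+n-1}
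\]
for all small $\ell$. Hence $0<\alpha\leq3-n$, that is, $n=2$ and $H\leq1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:trees}]
We use two facts on the structure of tree space \citep{bhv}. First, $\mathcal T_5$ is the Euclidean cone over the Petersen graph with edges of length $\pi/2$. Second, consider a tree with one vertex of degree five and all other interior vertices of degree three. A small ball about it in $\mathcal T_k$ is isometric to a ball about the origin in $\mathcal T_5\times\R^{k-5}$.

The shortest cycles of the Petersen graph have length $5\pi/2$, so an arc of length $5\pi/4$ in the graph is isometrically embedded. The cone over this arc is a planar sector of opening $5\pi/4$, with its geodesic distance. Let $\Omega\subset\R^{k-3}$ be the product of the open sector with $\R^{k-5}$, intersected with a small ball about the origin. Radial retraction onto a ball does not increase lengths, so this intersection does not change geodesic distances. Hence $(\Omega,d)$ embeds isometrically in $\mathcal T_k$, and it satisfies Assumption~\ref{a:edge} with $n=k-3\geq3$.

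Let $\psi$ be a continuous positive definite function of the distance on $\mathcal T_k$. If $\psi(0)=0$, then $\psi$ vanishes, so assume $\psi(0)=1$. By Theorem~\ref{t:edge}, $\psi=1$ near zero. Since $\mathcal T_k$ is connected, the argument for Lemma~\ref{l:spectral}(iii) shows that $\psi$ is constant.
\end{proof}

\end{document}
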